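\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\Pol{\mathcal{P}}
\newcommand\fr[1]{\mathfrak{#1}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\U{{\rm U}}
\newcommand\Ea{{\rm E}}
\newcommand\Fa{{\rm F}}
\newcommand\Ga{{\rm G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Homogeneous Lagrangian submanifolds]{Homogeneous Lagrangian submanifolds of arbitrary compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
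We give a necessary and sufficient condition for a compact connected group of isometries of a compact K\"ahler manifold to have a Lagrangian orbit, and we parametrize all such orbits. Nothing is assumed on the Hodge numbers, and the action need not be Hamiltonian. As applications, we settle the existence of minimal Lagrangian orbits in K\"ahler--Einstein Fano manifolds, and we list the Lagrangian orbits in the full flag manifolds of the simple groups, for every invariant K\"ahler form.
\end{abstract}

\maketitle

\section*{Introduction}

A submanifold of a K\"ahler manifold $(M,\omega,J)$ is \emph{Lagrangian} if $J$ exchanges its tangent and normal spaces, and \emph{homogeneous} if it is an orbit of a group of isometries of $M$. Homogeneous Lagrangian submanifolds are a basic source of minimal submanifolds (see \cite{Pa1}, \cite{MO}, \cite{PP}) and of explicit computations in Floer theory (see \cite{EL}, \cite{Sm}).

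Let $M$ be compact and connected, and let $K$ be a compact connected group acting on $M$ by isometries. Bedulli and Gori \cite[Theorem 1]{BG} proved that, if the action is Hamiltonian and $h^{1,1}(M)=1$, then $K$ has a Lagrangian orbit exactly when $K^\C$ has an open Stein orbit. They also observed that this criterion fails on $\P^2\times\P^2$. For Hamiltonian actions with arbitrary $h^{1,1}$, Biliotti \cite{Bi} showed that a Lagrangian orbit exists if and only if some central level set of the moment map is itself Lagrangian. This leaves open the question of the K\"ahler forms for which that happens.

In this paper we answer the question, and we remove both hypotheses of Bedulli and Gori. Let $\alpha:M\to A$ be the Albanese map. The group $K$ acts on the torus $A$ by translations; we denote by $S\subseteq A$ the real subtorus of these translations.

\begin{theorem}\label{main}
Let $K$ be a compact connected group acting by isometries on a compact connected K\"ahler manifold $(M,\omega)$. Then $K$ has a Lagrangian orbit if and only if the following two conditions hold.
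\begin{enumerate}
\item[(i)] $K^\C$ has an open orbit whose complement is a union of irreducible hypersurfaces $D_1,\dots,D_r$, with $r\geq0$.
\item[(ii)] There are real numbers $a_1,\dots,a_r>0$, and a translation invariant real $2$-form $\eta$ on $A$ vanishing on $S$, such that
\[
[\omega]=a_1[D_1]+\dots+a_r[D_r]+\alpha^*[\eta]\qquad\text{in }H^2(M;\R).
\]
\end{enumerate}
In particular, a Hamiltonian action has a Lagrangian orbit if and only if $K^\C$ has an open Stein orbit and $[\omega]=\sum a_i[D_i]$ with all $a_i>0$.
\end{theorem}

Thus the existence of a Lagrangian orbit depends on the metric only through its K\"ahler class. When $h^{1,1}(M)=1$, every $[D_i]$ is a positive multiple of $[\omega]$, and we recover the theorem of Bedulli and Gori. In general the cohomological condition is a real obstruction: there is a threefold with an open Stein orbit on which \emph{no} invariant K\"ahler form has a Lagrangian orbit (Remark \ref{noclass}).

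The coefficients in (ii) also tell the Lagrangian orbits apart. Let $\Pol\subseteq\R^r$ be the set of all $a=(a_1,\dots,a_r)$ for which (ii) holds with some $\eta$, and let $q=\dim_\C A$.

\begin{theorem}\label{moduli}
Suppose that $K$ has a Lagrangian orbit $L$. Then the Lagrangian $K$-orbits are in natural bijection with $\Pol\times(A/S)$. The set $\Pol$ is the relative interior of a compact convex polytope of dimension $b_1(L)-q$, and $A/S$ is a real torus of dimension $q$.
\end{theorem}

For Hamiltonian actions, the local dimension of the space of Lagrangian orbits and the characterization of the isolated ones were known (\cite{Pa1}, \cite[Theorem 2]{BG}, \cite{Bi}). Theorem \ref{moduli} describes this space globally, for every isometric action.

For the anticanonical class the cohomological condition turns out to be automatic, whatever the value of $h^{1,1}$.

\begin{theorem}\label{fano}
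Suppose that $c_1(M)$ is a positive multiple of $[\omega]$. Then $K$ has a Lagrangian orbit if and only if $K^\C$ has an open Stein orbit. If this is the case and $\omega$ is K\"ahler--Einstein, then exactly one Lagrangian $K$-orbit is minimal.
\end{theorem}

That there is at most one minimal Lagrangian orbit is proved in \cite[Section 2]{BG}. Existence was obtained there for $h^{1,1}=1$, under finiteness assumptions on the fundamental group of the orbit. It was obtained by Goldstein \cite{Go} in the toric case, and by Pacini \cite[Theorem 5.1]{Pa2} when the \emph{generic} $K$-orbit is totally real of half dimension.

Classifications of Lagrangian orbits are known for simple groups acting on projective spaces \cite{BG}, for quadrics \cite{MO}, and for orbits of positive Euler characteristic in Grassmannians \cite{Po}. Theorem \ref{main} allows us to treat the full flag manifolds, where $h^{1,1}$ is the rank of the group and the answer depends on the K\"ahler class.

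\begin{theorem}\label{flags}
Let $U$ be a compact simply connected simple Lie group with maximal torus $T$, and let $\omega_\lambda$ be the invariant K\"ahler form on $U/T$ in the class $\lambda=\sum\lambda_j\varpi_j$, $\lambda_j>0$. A closed connected subgroup $K\subseteq U$ has a Lagrangian orbit in $(U/T,\omega_\lambda)$ if and only if, up to an automorphism of $U$, the triple $(U,K,\lambda)$ appears in Table $1$.
\end{theorem}

Our main tool is an invariant K\"ahler potential on the open orbit. The correspondence between critical points of such potentials and zeros of the moment map goes back to Kempf and Ness \cite{KN} (see also \cite{AL}, \cite{HHL}), and the sufficiency in Theorem \ref{main} adapts the argument of \cite{BG}. For the necessity we attach to a Lagrangian orbit a potential that tends to infinity at the boundary, and read the numbers $a_i$ from its poles. When $[\omega]$ is integral and $K$ is semisimple, this step reduces to the familiar description of the semistable set by invariant sections \cite{Ki}. The non-Hamiltonian case is then reduced to the fibres of the Albanese map.

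Section 1 contains the proofs of Theorems \ref{main} and \ref{moduli}, followed by two examples. Section 2 deals with Fano manifolds and minimality, and Section 3 with flag manifolds.

\smallskip
\noindent\emph{Notations and conventions.} We put $n=\dim_\C M$, $\langle v,w\rangle=\omega(v,Jw)$ and $d^cf=-df\circ J$. Cohomology has real coefficients. The Lie algebra of a group is denoted by the corresponding gothic letter, $K'$ is the commutator subgroup of $K$, and $Z$ is the identity component of its centre. Killing fields on a compact K\"ahler manifold are holomorphic \cite{Ko}, so $G:=K^\C$ acts holomorphically on $M$. We write $\widehat X$ for the vector field induced by $X\in\fr g$. A moment map is an equivariant map $\mu:M\to\fr k^*$ whose components satisfy $d\mu^X=-\iota_{\widehat X}\omega$. The homomorphism $\tau:G\to A$ is defined by $\alpha(gx)=\alpha(x)+\tau(g)$, and its differential is also called $\tau$. Thus $S=\tau(K)$. The action is Hamiltonian if and only if $S=0$ (see \cite{HW}).

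\section{Existence and parametrization}

Let $D$ be the set of points of $M$ at which the fields $\widehat X$, $X\in\fr g$, do not span the tangent space, and put $\Omega=M\setminus D$. The set $D$ is analytic, so $\Omega$ is connected. Since $\Omega$ is the union of the open $G$-orbits, it is either empty or a single dense orbit. We begin with two elementary lemmas; the first assertion below is essentially \cite[Lemma 1]{BG}.

\begin{lemma}\label{open}
An isotropic $K$-orbit is Lagrangian if and only if it lies in $\Omega$. If $\Omega\neq\emptyset$, then $\tau(\fr g)=\fr a$, and $\alpha$ is a surjective submersion with connected fibres. If moreover the action is Hamiltonian, then $A=0$, that is, $b_1(M)=0$.
\end{lemma}

\begin{proof}
If $W=T_p(K\cdot p)$ is isotropic, then $W\perp JW$ and $T_p(G\cdot p)=W\oplus JW$. This gives the first assertion. Let $\Omega\ne\emptyset$. A holomorphic $1$-form on $A$ annihilating $\tau(\fr g)$ pulls back to zero on $\Omega$, hence on $M$, and is therefore zero. So $\tau(\fr g)=\fr a$, and $\alpha$ is a surjective submersion by equivariance. Its fibres are connected because $\pi_1(M)\to\pi_1(A)$ is onto. For a Hamiltonian action we have $\tau=0$.
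\end{proof}

\begin{lemma}\label{crit}
Let $\rho$ be a smooth $K$-invariant function on $\Omega$, and define $\mu_\rho:\Omega\to\fr k^*$ by $\mu_\rho^X=d^c\rho(\widehat X)=-d\rho(J\widehat X)$. Then $\mu_\rho$ is equivariant, it determines $d\rho$, and $d\mu_\rho^X=-\iota_{\widehat X}dd^c\rho$. Moreover $dd^c\rho$ restricts to zero on the $K$-orbit through any critical point of $\rho$.
\end{lemma}

\begin{proof}
The form $d^c\rho$ is $K$-invariant, which gives the equivariance and, by Cartan's formula, the expression for $d\mu_\rho^X$. The fields $\widehat X$ and $J\widehat X$, $X\in\fr k$, span $T\Omega$, and $d\rho(\widehat X)=0$; so $\mu_\rho$ determines $d\rho$. Finally, if $d^c\rho$ vanishes at a point, it vanishes along the whole orbit, and so does the restriction of its differential.
\end{proof}

We now attach a function to each $a\in\Pol$, with the convention that $\Pol=\emptyset$ when condition (i) of Theorem \ref{main} fails. The form $\eta$ is determined by $a$, because a surjective holomorphic map of compact K\"ahler manifolds is injective on cohomology. The class $\alpha^*[\eta]$ is of type $(1,1)$, so the holomorphic form $\alpha^*\eta^{2,0}$ is zero. Hence $\omega-\alpha^*\eta$ is a $K$-invariant closed real $(1,1)$-form in the class $\sum a_i[D_i]$. Let $s_i$ be a section of $\mathcal O(D_i)$ with divisor $D_i$, and fix Hermitian metrics on these bundles. By the Poincar\'e--Lelong formula and the $dd^c$-lemma, there is $f\in C^\infty(M)$ such that
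\[
\rho_a=f-\frac1{2\pi}\sum_i a_i\log\|s_i\|
\]
satisfies, in the sense of currents on $M$,
\begin{equation}\label{current}
dd^c\rho_a=\omega-\alpha^*\eta-\sum_i a_iD_i .
\end{equation}
This equation determines $\rho_a$ up to a constant, which we fix by requiring $\int_M\rho_a\,\omega^n=0$. The connected group $K$ preserves each $D_i$, so $\rho_a$ is $K$-invariant.

\begin{lemma}\label{suff}
If $a\in\Pol$, then $\rho_a$ attains its minimum on $\Omega$, and the $K$-orbit through any minimum point is Lagrangian.
\end{lemma}

\begin{proof}
All the $a_i$ are positive, so $\rho_a$ tends to $+\infty$ along $D$ and has a minimum point $p\in\Omega$. By Lemma \ref{crit} and \eqref{current}, $\omega-\alpha^*\eta$ restricts to zero on $K\cdot p$. So does $\alpha^*\eta$, because $\alpha(K\cdot p)$ is a coset of $S$. Now apply Lemma \ref{open}.
\end{proof}

The converse, for Hamiltonian actions, is the central step.

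\begin{proposition}\label{ham}
Suppose that the action is Hamiltonian and that $L=K\cdot p$ is Lagrangian. Then $\Omega$ is Stein and has $L$ as a deformation retract, and $D$ is a union of hypersurfaces. There is exactly one $a\in\Pol$ such that $d\rho_a=0$ along $L$. For this $a$, the orbit $L$ is both the critical set and the set of minima of $\rho_a$.
\end{proposition}

\begin{proof}
\emph{Step 1: the open orbit.} By Lemma \ref{open}, $\Omega=G\cdot p$ and $A=0$. Since $L$ is isotropic, a moment map $\mu$ is constant on $L$. Its value there is fixed by $K$, so after subtracting it we may assume $\mu(L)=0$. Put $H=K_p$, and let $\fr m$ be the orthogonal complement of $\fr h$ for an invariant inner product on $\fr k$. For $X\in\fr k$ consider
\[
h_X(t)=-\mu^X(\exp(itX)\,p).
\]
We have $h_X(0)=0$, and $h_X'(t)$ is the value of $|\widehat X|^2$ at $\exp(itX)\,p$. Hence $h_X$ is nondecreasing, and $h_X(t)>0$ for all $t>0$ unless $X\in\fr h$.

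Write an element of $G_p$ as $k\exp(iX)$, with $k\in K$ and $X\in\fr k$. Then $\exp(iX)\,p\in L$, so $h_X(1)=0$. It follows that $X\in\fr h$ and $k\in H$. Thus $G_p=H\exp(i\fr h)=H^\C$, and $\Omega=K^\C/H^\C$ is Stein by Matsushima's theorem \cite{Ma}. By Mostow's decomposition \cite{Mo}, the map
\begin{equation}\label{mostow}
K\times_H\fr m\longrightarrow\Omega,\qquad[k,X]\longmapsto k\exp(iX)\,p,
\end{equation}
is a diffeomorphism. In particular $\Omega$ deformation retracts onto $L$.

\emph{Step 2: a potential.} As $\omega$ vanishes on $L$, it is exact on $\Omega$. On a Stein manifold an exact real $(1,1)$-form is $dd^c$-exact, so $\omega=dd^c\rho$ on $\Omega$. By averaging, we take $\rho$ to be $K$-invariant. By Lemma \ref{crit}, $c=\mu-\mu_\rho$ is a constant element of $\fr k^*$ fixed by $K$. It vanishes on $\fr k'$, and evaluation at $p$ shows that it vanishes on $\fr h$.

The function $u(k\exp(iX))=c(X)$ on $G$ is a real linear combination of functions $\log|\chi|$, with $\chi$ a character of $G$. It is therefore a pluriharmonic homomorphism $G\to\R$, and it is trivial on $K$ and on $H^\C$. So it descends to a $K$-invariant pluriharmonic function on $\Omega$, with $\mu_u=-c$. Replacing $\rho$ by $\rho-u$, we obtain $\mu_\rho=\mu$. In particular $d\rho=0$ along $L$, and
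\[
\frac{d}{dt}\,\rho(\exp(itX)\,p)=h_X(t).
\]

Let $\delta>0$ be the minimum of $h_X(1)$ on the unit sphere of $\fr m$. For $X\in\fr m$ and $k\in K$ we get
\[
\rho(k\exp(iX)\,p)\geq\rho(p)+\delta(|X|-1).
\]
By \eqref{mostow}, $\rho$ is an exhaustion of $\Omega$. Since $h_X(t)>0$ for $t>0$ and $0\neq X\in\fr m$, the orbit $L$ is both its critical set and its set of minima.

\emph{Step 3: the poles of the potential.} Near a point of $D$ write $\omega=dd^c\varphi$, with $\varphi$ smooth. The function $v=\varphi-\rho$ is pluriharmonic outside $D$, and it tends to $-\infty$ along $D$ by Step 2. Extend it by $-\infty$ on $D$. It is then the decreasing limit of the plurisubharmonic functions $\max(v,-j)$, so it is plurisubharmonic and locally integrable. Therefore $\Theta=\omega-dd^c\rho$ is a closed positive $(1,1)$-current on $M$ with support in $D$. By the support theorem \cite[Chapter III, \S2]{De}, such a current has the form
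\[
\Theta=\sum_i a_iD_i,\qquad a_i\geq0,
\]
where the $D_i$ are the irreducible components of $D$ of codimension one.

Suppose that a point $x\in D$ lies on no $D_i$ with $a_i>0$. Then $dd^cv=0$ near $x$ in the sense of currents, so $v$ agrees almost everywhere with a smooth function near $x$. This is impossible, since $v\to-\infty$ at $x$. Hence $D$ is the union of the $D_i$, and every $a_i$ is positive. Passing to cohomology we find $[\omega]=\sum a_i[D_i]$. So $a\in\Pol$, and $\rho-\rho_a$ is constant by \eqref{current}.

\emph{Step 4: uniqueness.} Let $a'\in\Pol$ be such that $d\rho_{a'}=0$ along $L$. Then $\mu_{\rho_{a'}}-\mu_{\rho_a}$ is constant and vanishes on $L$. By Lemma \ref{crit} we get $d\rho_{a'}=d\rho_a$ on $\Omega$, and \eqref{current} gives $a'=a$.
\end{proof}

\begin{corollary}\label{bij}
Suppose that the action is Hamiltonian, and for $a\in\Pol$ let $L_a$ be the set of minima of $\rho_a$. Then $a\mapsto L_a$ is a bijection from $\Pol$ onto the set of Lagrangian $K$-orbits. If $L$ is such an orbit, $\Pol$ is the relative interior of a compact convex polytope of dimension $b_1(L)$.
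\end{corollary}

\begin{proof}
The bijection follows from Lemma \ref{suff} and Proposition \ref{ham}. The set $\Pol$ is the intersection of $\R^r_{>0}$ with an affine subspace parallel to the kernel $N$ of the map $a\mapsto\sum a_i[D_i]$. It is bounded, because $\sum a_i\int_{D_i}\omega^{n-1}=\int_M\omega^n$. Since $H^2(M,\Omega)\cong H_{2n-2}(D)=\R^r$, the sequence of the pair $(M,\Omega)$ reads
\[
0=H^1(M)\to H^1(\Omega)\to\R^r\to H^2(M),
\]
the last arrow being $a\mapsto\sum a_i[D_i]$. Hence $\dim N=b_1(\Omega)=b_1(L)$.
\end{proof}

To drop the Hamiltonian assumption we need one more lemma.

\begin{lemma}\label{real}
Suppose that $K$ has a Lagrangian orbit $L$. Then $\omega(\widehat X,\widehat Y)$ vanishes identically on $M$ for all $X\in\fr z$ and $Y\in\fr k$. Moreover $\fr a=\fr s\oplus i\fr s$.
\end{lemma}

\begin{proof}
The form $\iota_{\widehat Y}\omega$ is closed, and it is invariant under the flow of $\widehat X$. So the function $\omega(\widehat Y,\widehat X)$ is constant, and it vanishes on $L$.

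By Lemma \ref{open}, $\fr a=\fr s+i\fr s$, and clearly $\fr s=\tau(\fr z)$. Let $X,Y\in\fr z$ satisfy $\tau(X)=i\tau(Y)$; we must show that $\tau(Y)=0$. Consider the Hodge decomposition $\iota_{\widehat Y}\omega=\beta+df$, with $\beta$ harmonic and $f$ of mean zero. By uniqueness, $f$ is $K$-invariant. The harmonic form $\beta$ is the pull-back of a translation invariant form on $A$, so
\[
\beta(J\widehat Y)=\beta(\widehat X)=\omega(\widehat Y,\widehat X)-df(\widehat X)=0 .
\]
On the other hand $\iota_{\widehat Y}\omega=\langle J\widehat Y,\cdot\,\rangle$, whence
\[
\|\beta\|^2_{L^2}=(\beta,\iota_{\widehat Y}\omega)_{L^2}=\int_M\beta(J\widehat Y)\,d{\rm vol}=0 .
\]
Thus $\widehat Y$ vanishes at the critical points of $f$, and $\tau(Y)=0$.
\end{proof}

We can now prove the first two theorems. The description of an almost homogeneous K\"ahler manifold as a bundle over its Albanese torus is classical (see \cite{BO}); we derive below the form of it that we need.

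\begin{proof}[Proof of Theorem \ref{main}]
Conditions (i) and (ii) are sufficient by Lemma \ref{suff}. Conversely, let $L=K\cdot p$ be Lagrangian. Let $K_0$ be the identity component of the kernel of $\tau|_K$, and put $G_0=K_0^\C$. The action of $K_0$ on $M$ is Hamiltonian, and so is its action on each fibre of $\alpha$.

\emph{Step 1: reduction to a fibre.} Choose $\fr b\subseteq\fr z$ with $\fr k=\fr k_0\oplus\fr b$. By Lemma \ref{real}, $\tau$ maps $\fr b^\C$ isomorphically onto $\fr a$, and the kernel of $\tau$ in $\fr g$ is $\fr g_0$. Let $F$ be any fibre of $\alpha$. It follows that $\Omega_F=\Omega\cap F$ is the open $G_0$-orbit of $F$. For $x\in F$, the first part of Lemma \ref{real} shows that $K\cdot x$ is isotropic if and only if $K_0\cdot x$ is. By Lemma \ref{open}, therefore,
\begin{equation}\label{fibre}
K\cdot x\text{ is Lagrangian in }M\iff K_0\cdot x\text{ is Lagrangian in }F.
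\end{equation}

Take now for $F$ the fibre through $p$. By Proposition \ref{ham}, $F\setminus\Omega_F$ is a union of irreducible hypersurfaces $E_j$, and the set
\[
\Pol_F=\Big\{c=(c_j):\ c_j>0,\ \ \sum c_j[E_j]=[\omega|_F]\Big\}
\]
is not empty. Moreover $b_1(F)=0$ by Lemma \ref{open}.

Let $\Lambda=\{\gamma\in\fr b^\C:\tau(\exp\gamma)=0\}$. It acts on $F$ through $\exp$, commuting with $G_0$. The map $(w,x)\mapsto\exp(w)\,x$ identifies $M$ with $(\fr b^\C\times F)/\Lambda$, and $\Omega$ with $(\fr b^\C\times\Omega_F)/\Lambda$. This proves (i). It also shows that the components $D_i$ correspond to the orbits of $\Lambda$ on the set of the $E_j$, and that $D_i|_F$ is the sum of the $E_j$ in the corresponding orbit. So restriction to $F$ identifies $\R^r$ with the space of $\Lambda$-invariant vectors $(c_j)$, and it maps $\Pol$ injectively into $\Pol_F$. We shall prove that
\begin{equation}\label{same}
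\Pol=\Pol_F
\end{equation}
under this identification, which gives (ii).

\emph{Step 2: every $c\in\Pol_F$ is $\Lambda$-invariant.} For $\gamma\in\Lambda$, the automorphism $\exp\gamma$ of $M$ is homotopic to the identity, so it preserves the class $[\omega|_F]$. Hence $\Lambda$ preserves the convex set $\Pol_F$, acting by permutations of the coordinates. The barycentre $c'$ of one of its orbits is an invariant point of $\Pol_F$.

For $c\in\Pol_F$, the function $u=\rho_{c'}-\rho_c$ on $\Omega_F$ is $K_0$-invariant and pluriharmonic. By Lemma \ref{crit}, $du(\widehat X)$ is constant for every $X\in\fr g_0$. These vector fields span $T\Omega_F$ and are preserved by $\Lambda$, so $u\circ\exp\gamma-u$ is constant for all $\gamma\in\Lambda$. Thus the current $dd^cu=\sum(c_j-c'_j)E_j$ on $F$ is $\Lambda$-invariant, and so is $c$.

\emph{Step 3: the form $\eta$.} Let $c\in\Pol_F$ correspond to $a\in\R^r_{>0}$. The class $\xi=[\omega]-\sum a_i[D_i]$ restricts to zero on $F$. Since $H^1(F)=0$, the Leray spectral sequence of $\alpha$ shows that $H^2(A)\to H^2(M)\to H^2(F)$ is exact. Hence $\xi=\alpha^*[\eta]$ for a translation invariant form $\eta$.

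The orbit $L$ is Lagrangian and disjoint from $D$, so $\xi|_L=0$. Pulling back by the map $Z\to L$, $z\mapsto zp$, we find that the invariant form $\tau^*\eta$ on the torus $Z$ is exact, and therefore zero. As $\tau(Z)=S$, the form $\eta$ vanishes on $S$. So $a\in\Pol$, and \eqref{same} is proved.

Finally, consider a Hamiltonian action. If it has a Lagrangian orbit, then $A=0$ and $\Omega$ is Stein, by Lemma \ref{open} and Proposition \ref{ham}. Conversely, an open Stein orbit satisfies (i), because holomorphic functions extend across analytic sets of codimension at least two. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
We keep the notation of the preceding proof. Any two fibres of $\alpha$ are identified by an element of $\exp\fr b^\C$, which commutes with $G_0$ and preserves $[\omega]$ and each $D_i$. So \eqref{same} holds for every fibre $F$. Moreover $\rho_a|_F$ is, up to a constant, the function attached to $a$ as a point of $\Pol_F$.

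For $a\in\Pol$ and a coset $\Sigma\in A/S$, define
\[
L_{a,\Sigma}=\{x\in\Omega:\ \alpha(x)\in\Sigma,\ \ x\text{ minimizes }\rho_a\text{ on its fibre}\}.
\]
This set is $K$-invariant. By Corollary \ref{bij}, it meets each fibre over $\Sigma$ in a single $K_0$-orbit, which is Lagrangian in that fibre. Since $K$ is transitive on $\Sigma$, the set $L_{a,\Sigma}$ is a single $K$-orbit, and it is Lagrangian by \eqref{fibre}. Conversely, let $K\cdot x$ be Lagrangian. By \eqref{fibre} and Corollary \ref{bij}, there is exactly one $a\in\Pol$ such that $x$ minimizes $\rho_a$ on its fibre. Hence $K\cdot x=L_{a,\Sigma}$ for exactly one pair $(a,\Sigma)$.

Lemma \ref{real} gives $\dim S=\dim A/S=q$. Computing with invariant forms on $L=K/H$, we have
\begin{equation}\label{betti}
b_1(L)=\dim\fr k-\dim(\fr k'+\fr h).
\end{equation}
The algebra $\fr k_0$ has codimension $q$ in $\fr k$ and contains $\fr k'+\fr h$, so $b_1(K_0\cdot p)=b_1(L)-q$. The assertion on $\Pol$ now follows from \eqref{same} and Corollary \ref{bij}.
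\end{proof}

By Theorem \ref{moduli} and \eqref{betti}, a Lagrangian orbit $L$ is the only one if and only if $b_1(L)=0$, that is, if and only if $K'$ is transitive on $L$. So \cite[Theorem 2]{BG} also holds for every isometric action.

\begin{remark}\label{noclass}
An open Stein orbit does not ensure a Lagrangian orbit even if one is free to choose the K\"ahler form. Let
\[
M=\{(\ell,[t:X])\in\P^1\times\P(\C\oplus\fr{gl}_2(\C)):\ X(\C^2)\subseteq\ell\},
\]
a $\P^2$-bundle over $\P^1$, and let $K=\SU(2)\times\U(1)$ act by
\[
(g,z)\cdot(\ell,[t:X])=(g\ell,[t:zgXg^{-1}]).
\]
The complement of $D_1=\{t=0\}$ and $D_2=\{\tr X=0\}$ is the variety of matrices of rank one and nonzero trace. It is affine, and it is a single $G$-orbit. Both $[D_1]$ and $[D_2]$ are the pull-back of the hyperplane class of $\P^4$, so they vanish on the curve $\P^1\times\{[1:0]\}$. No combination of them is a K\"ahler class. By Theorem \ref{main}, no $K$-invariant K\"ahler form on $M$ has a Lagrangian $K$-orbit.
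\end{remark}

\begin{remark}
The signs in (ii) matter. Let $\SU(2)$ act on $\P^3=\P(\fr{gl}_2(\C))$ by left multiplication, and let $M$ be the blow-up of the invariant line $\{Xe_1=0\}$. The open orbit is ${\rm PGL}_2(\C)$. Its boundary consists of the strict transform $D_1$ of the quadric $\{\det X=0\}$ and of the exceptional divisor $D_2$. If $h$ is the hyperplane class, then $[D_1]=2h-[D_2]$, and up to scale the K\"ahler classes are
\[
h-\varepsilon[D_2]=\tfrac12[D_1]+\big(\tfrac12-\varepsilon\big)[D_2],\qquad0<\varepsilon<1 .
\]
All of them are combinations of the boundary divisors, but a Lagrangian orbit exists only for $\varepsilon<\frac12$.
\end{remark}

\section{Minimality of Lagrangian orbits in Fano manifolds}

When the isotropy of the open orbit is finite, the exterior product of a basis of fundamental fields exhibits the boundary as an anticanonical divisor (compare \cite{EL}). For arbitrary isotropy we use a sum of squares instead. Its norm plays the part of the $J$-volume in \cite{Pa2}.

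Regard $TM$ as a holomorphic vector bundle, and let $X_1,\dots,X_k$ be an orthonormal basis of $\fr k$ for an invariant inner product. Put
\[
\sigma=\sum_{j_1<\dots<j_n}\big(\widehat X_{j_1}\wedge\dots\wedge\widehat X_{j_n}\big)^{\otimes2}\ \in\ H^0\big(M,(\det TM)^{\otimes2}\big).
\]
This section is the image of an invariant element of $\Lambda^n\fr k\otimes\Lambda^n\fr k$. It is therefore invariant under $K$, and hence under $G$.

\begin{lemma}\label{sigma}
If $G$ has an open Stein orbit, the zero set of $\sigma$ is exactly $D$. Consequently $2c_1(M)=\sum d_i[D_i]$, where $d_i\geq1$ is the order of $\sigma$ along $D_i$.
\end{lemma}

\begin{proof}
Clearly $\sigma$ vanishes on $D$. Averaging over $K$, we obtain a smooth $K$-invariant strictly plurisubharmonic exhaustion $\psi$ of $\Omega$. Let $p$ be a minimum point of $\psi$. By Lemma \ref{crit}, $W=T_p(K\cdot p)$ is isotropic for the K\"ahler form $dd^c\psi$, so $T_pM=W\oplus JW$. The exterior product $w$ of a real basis of $W$ is then a nonzero element of $\det T_pM$. The vectors $\widehat X_{j_1}\wedge\dots\wedge\widehat X_{j_n}$ at $p$ are \emph{real} multiples of $w$, not all zero. Hence $\sigma(p)$ is a positive multiple of $w\otimes w$. By invariance, $\sigma$ has no zeros on $\Omega$.
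\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Write $2\pi c_1(M)=\kappa[\omega]$, with $\kappa>0$. Since $M$ is Fano, $b_1(M)=0$ and the action is Hamiltonian. If $G$ has an open Stein orbit, Lemma \ref{sigma} shows that
\[
a^0=\frac\pi\kappa\,(d_1,\dots,d_r)
\]
belongs to $\Pol$. So the first assertion follows from Theorem \ref{main}.

Let $L$ be a Lagrangian orbit, with mean curvature vector $\vec H$, and let $X\in\fr k$. The flow of $J\widehat X$ is holomorphic and preserves $\sigma$, so it multiplies $\|\sigma\|$ by its Riemannian Jacobian. Hence $d\log\|\sigma\|(J\widehat X)=\dv(J\widehat X)$. We compute this divergence along $L$, as in \cite{Pa1} and \cite{BG}. If $e_1,\dots,e_n$ is an orthonormal frame of $L$, then the $e_j$ and $Je_j$ form an orthonormal frame of $M$. The field $J\widehat X$ is holomorphic and normal to $L$, so
\[
\dv(J\widehat X)=2\sum_j\langle\nabla_{e_j}J\widehat X,e_j\rangle=-2\langle\vec H,J\widehat X\rangle .
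\]
The fields $J\widehat X$ span the normal bundle of $L$, and $\|\sigma\|$ is constant on $L$. Therefore $L$ is minimal if and only if $d\log\|\sigma\|=0$ along $L$.

Suppose now that the Ricci form equals $\kappa\omega$. The Poincar\'e--Lelong formula gives
\[
dd^c\log\|\sigma\|=2\pi\sum_i d_iD_i-2\kappa\omega .
\]
Comparing with \eqref{current}, we see that $-\frac1{2\kappa}\log\|\sigma\|$ equals $\rho_{a^0}$ up to a constant. By Proposition \ref{ham}, the critical set of this function is $L_{a^0}$. So $L_{a^0}$ is the only minimal Lagrangian orbit.
\end{proof}

\section{The classification of Lagrangian orbits in full flag manifolds}

Let $U$ be a compact simply connected semisimple group, and let $M=U/T=U^\C/B$, with $B$ a Borel subgroup. We number the fundamental weights $\varpi_j$ as in Bourbaki. We identify $H^2(M)$ with their real span, in such a way that a dominant integral weight $\nu$ is the Chern class of the line bundle whose space of sections is $V_\nu^*$. Here $V_\nu$ is the irreducible module of highest weight $\nu$, and we write $V_\nu^*=V_{\nu^*}$. The K\"ahler classes are the $\lambda=\sum\lambda_j\varpi_j$ with all $\lambda_j>0$, and each of them contains a unique $U$-invariant K\"ahler form $\omega_\lambda$.

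The identity component of the automorphism group of $M$ is the adjoint group of $U^\C$ \cite{Dm}. So every compact connected homogeneous submanifold of $(M,\omega_\lambda)$ is an orbit of a closed connected subgroup $K\subseteq U$.

\subsection{Spherical subgroups and the admissible classes}
The subgroup $K$ is called \emph{spherical} if $G=K^\C$ has an open orbit in $M$. Put
\[
\Gamma(K)=\{\nu:\ V_\nu^K\neq0\},
\]
and let $C(K)$ be the convex cone generated by $\Gamma(K')$. Note that $C(K)$ contains $\Gamma(K)$ and lies in the closed dominant chamber.

\begin{proposition}\label{cone}
The group $K$ has a Lagrangian orbit in $(M,\omega_\lambda)$ if and only if $K$ is spherical and $\lambda$ lies in the relative interior of $C(K)$. This happens for some K\"ahler class $\lambda$ if and only if $K$ is spherical and $\Gamma(K)$ contains a regular weight.
\end{proposition}

\begin{proof}
By Lemma \ref{open} we may assume that $K$ is spherical, say $\Omega=GxB/B$. The open orbit $Bx^{-1}G/G$ in $U^\C/G$ is affine, being an orbit of a solvable group. Its complement therefore has pure codimension one. The same then holds for the complement of $GxB$ in $U^\C$, and for $D$ in $M$. So condition (i) of Theorem \ref{main} is satisfied.

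The effective divisors supported on $D$ are the $G$-invariant ones, that is, the divisors of the $G$-eigenvectors in the spaces $V_\nu^*$. The module $V_\nu^*$ contains a $G$-eigenvector if and only if it contains a nonzero $K'$-fixed vector, that is, if and only if $\nu\in\Gamma(K')$. Hence the monoid $\Gamma(K')$ is generated by the classes $[D_i]$, and $\sum\R_{>0}[D_i]$ is the relative interior of $C(K)$. The first assertion now follows from Theorem \ref{main}.

The relative interior of $C(K)$ meets the open chamber if and only if $\Gamma(K')$ contains a regular weight $\nu$. In that case $V_\nu^*$ has a $G$-eigenvector with some character $\chi$, and $V_{\nu^*}^*$ has one with character $\chi^{-1}$. The product of these two sections is invariant, so the regular weight $\nu+\nu^*$ belongs to $\Gamma(K)$. The converse holds because $\Gamma(K)\subseteq\Gamma(K')$.
\end{proof}

\subsection{The case-by-case classification}
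From now on $U$ is simple, and groups are named up to local isomorphism. Kr\"amer \cite[Tabelle 1]{Kr} determined the proper connected spherical subgroups $K$ of $U$, together with generators of $\Gamma(K)$; the list of subgroups is reproduced in \cite{KR}. Up to automorphisms of $U$, it consists of the symmetric subgroups and of the twelve further cases met in (2)--(5) below. We apply Proposition \ref{cone} to each of them.

\begin{enumerate}
\item \emph{$K$ symmetric.} By the Cartan--Helgason theorem \cite[Chapter V, Theorem 4.1]{He}, the cone generated by $\Gamma(K)$ is read from the Satake diagram. It consists of the dominant $\nu$ such that $\nu_j=0$ at the black vertices, and $\nu_j=\nu_k$ whenever $j$ and $k$ are joined by an arrow. It contains a regular weight exactly when there are no black vertices. This leaves the pairs in rows 1, 2, 4, 7 and 9--17 of Table 1.

When $K$ is semisimple this cone is $C(K)$, and the arrows give the conditions on $\lambda$ in the table. The remaining rows are 2, 4 and 9. In row 9 the cone is the whole chamber, hence so is $C(K)$. Row 4 is treated in (2).

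In row 2, where $K={\rm S}(\U(m)\times\U(m))$, the cone $C(K)$ contains all dominant $\nu$ with $\nu=\nu^*$. To see that it is no larger, realize $(M,\omega_\lambda)$ as a conjugacy class of traceless Hermitian matrices. The moment map of $K$ is the projection onto the diagonal blocks, and it takes a central value on a Lagrangian orbit. So a point of such an orbit has the form
\[
\begin{pmatrix}cI_m&X\\X^*&-cI_m\end{pmatrix},\qquad c\in\R .
\]
Its eigenvalues are $\pm\sqrt{c^2+t_j^2}$, where the $t_j$ are the singular values of $X$. The spectrum is symmetric, so $\lambda=\lambda^*$. The relative interior of $C(K)$ consists of regular weights, so by Proposition \ref{cone} it lies in $\{\lambda=\lambda^*\}$, as required.

\item \emph{$K=\SU(m)\times\SU(m')\subset\SU(m+m')$, with $m<m'$.} The monoid $\Gamma(K)$ is generated by $\varpi_m$, $\varpi_{m'}$ and the weights $\varpi_j+\varpi_{m+m'-j}$ with $j<m$. It contains a regular weight only for $m'=m+1$. In that case the relative interior of $C(K)$ is the part of the open chamber where $\lambda_j=\lambda_{2m+1-j}$ for all $j<m$. This gives row 3, and also row 4, where the commutator subgroup is the same.

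\item \emph{$K=\Sp(m)$ or $\Sp(m)\cdot\U(1)$ in $\SU(2m+1)$.} The monoid $\Gamma(\Sp(m))$ contains all the fundamental weights, so in both cases $C(K)$ is the whole chamber. This gives rows 5 and 6. For $m=1$ we find rows 3 and 4 again.

\item \emph{$K=\U(m)\subset\SO(2m+1)$.} The monoid $\Gamma(K)$ is generated by $\varpi_1,\dots,\varpi_{m-1}$ and $2\varpi_m$. So $C(K)$ is the whole chamber, and we obtain row 8.

\item \emph{The other eight cases.} In each of them, the fundamental weight indicated below occurs in no generator of $\Gamma(K)$. Hence there is no Lagrangian orbit, for any $\lambda$.
\[
\begin{array}{ll@{\qquad}ll}
\Sp(m-1)\times\U(1)\subset\Sp(m),\ m\geq3&\varpi_3&\Ga_2\subset\SO(7)&\varpi_1\\
\SU(2m+1)\subset\SO(4m+2)&\varpi_1&\Ga_2\subset\SO(8)&\varpi_2\\
\SO(2)\times\Spin(7)\subset\SO(10)&\varpi_3&\Spin(7)\subset\SO(9)&\varpi_2\\
\Spin(10)\subset\Ea_6&\varpi_4&\SU(3)\subset\Ga_2&\varpi_2
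\end{array}
\]
The omitted pair $\Sp(1)\times\U(1)\subset\Sp(2)$ is the pair $\U(2)\subset\SO(5)$ of (4).
\end{enumerate}

This completes the proof of Theorem \ref{flags}.

It remains to count the orbits. If $K$ is semisimple, the Lagrangian orbit is unique by Theorem \ref{moduli} and \eqref{betti}. In rows 4 and 6 the normal subgroup $K'$ is spherical. The open orbit of $(K')^\C$, being unique, is $G$-invariant and so equals $\Omega$. Thus $K$ and $K'$ have the same functions $\rho_a$, and the same Lagrangian orbit. In rows 2, 8 and 9 the centre of $K$ has dimension one and $K'$ is not spherical, so $K'$ is not transitive on a Lagrangian orbit $L$. Hence $b_1(L)=1$, and the Lagrangian orbits are parametrized by an open interval.

Several of these orbits are familiar. The real flag manifolds (see \cite{GP}) occur for symmetric $K$, and row 3 with $m=1$ is the Lagrangian $3$-sphere of the Gelfand--Cetlin system \cite{NU}. The K\"ahler--Einstein class has all its coordinates $\lambda_j$ equal, so it satisfies every condition in the table. By Theorem \ref{fano}, each row contributes exactly one minimal Lagrangian orbit for this class.

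\begin{center}
{\bf Table 1:} Lagrangian orbits in the full flag manifolds $(U/T,\omega_\lambda)$
\end{center}
{\footnotesize
\[
\begin{array}{|r|l|l|l|l|c|l|}\hline
&U&K&\text{range}&\text{condition on }\lambda&\dim K_p&\text{orbits}\\\hline
1&\SU(m)&\SO(m)&m\geq3&\text{none}&0&\text{one}\\
2&\SU(2m)&{\rm S}(\U(m)\times\U(m))&m\geq1&\lambda_j=\lambda_{2m-j}&m-1&\text{interval}\\
3&\SU(2m+1)&\SU(m)\times\SU(m+1)&m\geq1&\lambda_j=\lambda_{2m+1-j},\ j<m&m-1&\text{one}\\
4&\SU(2m+1)&{\rm S}(\U(m)\times\U(m+1))&m\geq1&\lambda_j=\lambda_{2m+1-j},\ j<m&m&\text{as in 3}\\
5&\SU(2m+1)&\Sp(m)&m\geq2&\text{none}&0&\text{one}\\
6&\SU(2m+1)&\Sp(m)\cdot\U(1)&m\geq2&\text{none}&1&\text{as in 5}\\
7&\SO(2m+1)&\SO(m)\times\SO(m+1)&m\geq3&\text{none}&0&\text{one}\\
8&\SO(2m+1)&\U(m)&m\geq2&\text{none}&0&\text{interval}\\
9&\Sp(m)&\U(m)&m\geq2&\text{none}&0&\text{interval}\\
10&\SO(2m)&\SO(m)\times\SO(m)&m\geq4&\text{none}&0&\text{one}\\
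11&\SO(2m)&\SO(m-1)\times\SO(m+1)&m\geq4&\lambda_{m-1}=\lambda_m&1&\text{one}\\
12&\Ea_6&\Sp(4)&&\text{none}&0&\text{one}\\
13&\Ea_6&\SU(6)\cdot\SU(2)&&\lambda_1=\lambda_6,\ \lambda_3=\lambda_5&2&\text{one}\\
14&\Ea_7&\SU(8)&&\text{none}&0&\text{one}\\
15&\Ea_8&\Spin(16)&&\text{none}&0&\text{one}\\
16&\Fa_4&\Sp(3)\cdot\Sp(1)&&\text{none}&0&\text{one}\\
17&\Ga_2&\SO(4)&&\text{none}&0&\text{one}\\\hline
\end{array}
\]}

\noindent Here $\dim K_p=\dim K-\dim_\C U/T$ is the dimension of the isotropy group of a Lagrangian orbit. An automorphism of $U$ acts on $\lambda$ through the induced symmetry of the Dynkin diagram.

\end{document}
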